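\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\cQ{{\mathcal Q}}
\def\Gk{\mathbb{G}^{(k)}(n,p)}

\begin{document}
\title[Hamiltonicity in randomly perturbed hypergraphs: a short proof]{A short proof of Hamiltonicity in randomly perturbed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge 3$, $1\le \ell\le k-1$ and $\alpha>0$, and let $H$ be a $k$-uniform hypergraph on $n\in(k-\ell)\mathbb N$ vertices in which every vertex has degree at least $\alpha n^{k-1}$. Han and Zhao proved that $H$ acquires a Hamiltonian $\ell$-cycle with high probability when each $k$-set is added independently with probability $n^{-(k-\ell)-\epsilon}$ (for $\ell\ge2$) or $Cn^{-(k-1)}$ (for $\ell=1$), where $\epsilon,C>0$ are suitable constants. We give a short proof of this theorem, quoting only the inequalities of Janson and Chernoff. We build an almost spanning cycle greedily and show that, by symmetry, it already contains the absorbers needed for the remaining vertices.
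\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hamiltonian cycles in dense and random graphs}
Large minimum degree and randomness are two classical reasons for a graph to be Hamiltonian. For $n$-vertex graphs, minimum degree $n/2$ suffices by Dirac's theorem~\cite{Dirac}. The random graph $\mathbb G(n,p)$ becomes Hamiltonian when $p$ is of order $\log n/n$, as shown by P\'osa~\cite{Posa} and Korshunov~\cite{Kor}. Bohman, Frieze and Martin~\cite{BFM} found that a small amount of each is enough. If a graph has minimum degree at least $\alpha n$, then its union with $\mathbb G(n,C/n)$, for a suitable $C=C(\alpha)$, is Hamiltonian \emph{asymptotically almost surely} (a.a.s.), that is, with probability tending to $1$ as $n\to\infty$.

\subsection{Uniform hypergraphs}
A \emph{$k$-graph} is a hypergraph whose edges all have $k$ vertices. The \emph{degree} of a set of vertices in a $k$-graph $H$ is the number of edges containing it, and $\delta_j(H)$ is the smallest degree of a $j$-set. For $1\le\ell\le k-1$, an \emph{$\ell$-cycle} has vertices $v_1,\dots,v_N$, where $k-\ell$ divides $N$, and edges $\{v_{i+1},\dots,v_{i+k}\}$, where $i$ runs over the multiples of $k-\ell$ and indices are taken modulo $N$. A $k$-graph with a spanning $\ell$-cycle is \emph{$\ell$-Hamiltonian}. We write $\Gk$ for the random $k$-graph on $n$ vertices whose edges appear independently with probability $p$.

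The first extension of the Bohman--Frieze--Martin theorem to $\ell$-cycles is due to Krivelevich, Kwan and Sudakov.

\begin{thm}[\cite{KKS}]
For $k\ge3$ and $\alpha>0$ there is $C$ such that if $H$ is a $k$-graph on $n\in(k-1)\mathbb N$ vertices with $\delta_{k-1}(H)\ge\alpha n$ and $p\ge Cn^{-(k-1)}$, then a.a.s.\ $H\cup\Gk$ is $1$-Hamiltonian.
\end{thm}

They asked about larger $\ell$ and about weaker degree conditions. McDowell and Mycroft~\cite{McMy} treated $\ell\ge2$ under a condition on $\delta_{\max\{\ell,k-\ell\}}(H)$, using the Johansson--Kahn--Vu theorem on factors. Han and Zhao then answered both questions in full.

\begin{thm}[\cite{HZ}]\label{main}
Let $k\ge3$, $1\le\ell\le k-1$ and $\alpha>0$. There are $\epsilon>0$ and a positive integer $C$ with the following property. If $H$ is a $k$-graph on $n\in(k-\ell)\mathbb N$ vertices with $\delta_1(H)\ge\alpha n^{k-1}$, and
\begin{equation}\label{eq:p}
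p\ge\begin{cases} n^{-(k-\ell)-\epsilon}&\text{if }\ell\ge2,\\ Cn^{-(k-1)}&\text{if }\ell=1,\end{cases}
\end{equation}
then a.a.s.\ $H\cup\Gk$ is $\ell$-Hamiltonian.
\end{thm}

For small $\alpha$, only the constants $\epsilon$ and $C$ in~\eqref{eq:p} can be improved~\cite{HZ}. The proof in~\cite{HZ} is the only earlier proof of the full statement that we know of, and the purpose of this note is to give a much shorter one. Our argument treats all $\ell$ together and has failure probability $e^{-\Omega(n)}$. It is also valid for $k=2$, where it gives the theorem of Bohman, Frieze and Martin.

\subsection{Proof ideas}
Han and Zhao use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. In four rounds of exposure they construct two families of connectors, an absorbing path and a path cover. Selecting the connectors and absorbers takes a second moment estimate for overlapping paths, and the cover has an extra phase for vertices that cannot be absorbed. We expose $G=\Gk$ once and prepare neither connectors nor an absorbing path. There are two steps.
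\begin{enumerate}
\item Fix a small set $R$ such that $H[R]$ is dense. By repeating a single greedy move, we find an almost spanning $\ell$-cycle in $H[R]\cup G$.
\item Permuting the vertices outside $R$ does not change the distribution of $H[R]\cup G$. We may therefore assume that, outside $R$, the cycle is placed uniformly at random. Such a cycle can absorb all remaining vertices using edges of $H$ alone.
\end{enumerate}

Several ingredients come from earlier work. Random relabelling of an almost spanning subgraph of $G$ was used by Krivelevich, Kwan and Sudakov~\cite{KKS}. B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP} combined it with vertex switching into a general method for perturbed graphs, which is the closest precursor of Step~2; see also~\cite{AH}. Extending two ends by deterministic edges and joining the extensions by random edges is the connecting technique of~\cite{McMy,HZ}. Lemmas~\ref{lm:gnp} and~\ref{lm:shave} are standard, and variants appear in~\cite{BHKM,HZ}. Absorbers that first exchange vertices and then insert the released ones elsewhere have been used for tight cycles, for example in~\cite{PRRS}, and for factors in~\cite{CHKMM}.

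What we add is the combination of these ideas through the set $R$. When $\ell\ge2$ and $p=n^{-(k-\ell)-\epsilon}$, a.a.s.\ all $\ell$-paths in $G$ have bounded length. Relabelling a subgraph of $G$ alone would thus leave linearly many gaps to close afterwards. By confining the deterministic edges to $R$, we close the gaps first and still keep enough symmetry.

Section~2 contains the one estimate on $\Gk$ that we need. Section~3 carries out the two steps, and Section~4 combines them.

\medskip
\noindent\textbf{Notation.}
From now on $k$ and $\ell$ are fixed, $d:=k-\ell$, and $V$ is a set of $n$ vertices, where $n$ is large in terms of all constants. We let $G=\Gk$ have vertex set $V$, and we assume $\alpha\le1$, as we may.

Sequences of vertices are concatenated by juxtaposition, and a \emph{segment} of a sequence is a run of consecutive terms. Let $Q=v_1\cdots v_b$ be a sequence of distinct vertices. Its \emph{windows} are the sets $\{v_{i+1},\dots,v_{i+k}\}$ with $0\le i\le b-k$. Allowing all $0\le i<b$, with indices modulo $b$, gives its \emph{cyclic windows}. In both cases the window is \emph{aligned} if $d\mid i$. We say that $Q$ \emph{spans an $\ell$-cycle} in a $k$-graph $\Gamma$ if $d\mid b$ and all aligned cyclic windows of $Q$ are edges of $\Gamma$. A \emph{tight walk} in an $r$-graph is a sequence of vertices, with repetitions allowed, in which every $r$ consecutive terms form an edge.

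\section{Paths in random hypergraphs}

We use Janson's inequality~\cite{Janson} (see also~\cite[Theorem~2.14]{JLR}) in the following form. Let $E_1,\dots,E_N$ be nonempty, not necessarily distinct, subsets of $\binom Vk$. Put $\mu=\sum_ip^{|E_i|}$ and $\Delta=\sum p^{|E_i\cup E_j|}$, where the second sum is over the ordered pairs $(i,j)$ with $E_i\cap E_j\ne\emptyset$, including those with $i=j$. Then
\begin{equation}\label{eq:janson}
\mathbb P\big(E_i\not\subseteq E(G)\text{ for all }i\big)\le\exp\big(-\mu^2/(2\Delta)\big).
\end{equation}

The next lemma is the only place where~\eqref{eq:p} is used.

\begin{lemma}\label{lm:gnp}
Let $b\ge k$ be an integer and $0<\theta\le1$. Suppose that $p$ satisfies~\eqref{eq:p} with $\epsilon=1/(2b)$ and $C=\lceil(2b)^{b+1}/\theta\rceil$. Let $\cQ$ be a family of at least $\theta n^b$ sequences of $b$ distinct vertices of $V$. Then, with probability at least $1-e^{-n}$, some member of $\cQ$ has all its aligned windows in $G$.
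\end{lemma}

\begin{proof}
We apply~\eqref{eq:janson} to the sets of aligned windows of the members of $\cQ$. These sets have a common size $a$ with $1\le a\le b$, so $\mu=|\cQ|p^a\ge\theta n^bp^a$. For $1\le j\le a$ we have
\[
n^{\ell+jd}p^j=n^\ell(n^dp)^j\ge Cn,
\]
since the middle expression is at least $C^jn$ if $\ell=1$, and at least $n^{2-b\epsilon}=n^{3/2}$ if $\ell\ge2$.

Fix $Q\in\cQ$. Any $j\ge1$ aligned windows of $Q$ cover at least $k+(j-1)d=\ell+jd$ vertices. A sequence that shares exactly $j$ aligned windows with $Q$ therefore takes at least $\ell+jd$ of its terms from $Q$, and there are at most $2^bb^bn^{b-\ell-jd}$ such sequences in $\cQ$. Hence
\[
\Delta\le|\cQ|\sum_{j=1}^a(2b)^bn^{b-\ell-jd}p^{2a-j}\le\mu\cdot\frac{b(2b)^bn^bp^a}{Cn}\le\frac{\mu^2}{2n},
\]
and~\eqref{eq:janson} gives the result.
\end{proof}

\section{Lemmas}

We begin with a familiar deletion argument, called shaving in~\cite{HZ}.

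\begin{lemma}\label{lm:shave}
Let $r\ge1$ and $\eta>0$, and let $F$ be an $r$-graph with at most $n$ vertices and at least $\eta n^r$ edges.
\begin{enumerate}
\item $F$ has a subgraph $F'$ with at least one edge in which every $(r-1)$-set has degree $0$ or at least $\eta n$.
\item For every $s\ge r$, there are at least $(\eta n)^s$ tight walks with $s$ terms in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
As long as some $(r-1)$-set has positive degree less than $\eta n$, delete the edges containing it. No set is treated twice, so fewer than $n^{r-1}\cdot\eta n$ edges are deleted. This proves~(1). For~(2), start from a fixed ordered edge of $F'$ and append $s$ vertices one by one, so that the last $r$ terms always form an edge of $F'$. Each step offers at least $\eta n$ choices, and the $s$ appended terms form a tight walk.
\end{proof}

The following lemma is the first step of the proof. It needs no minimum degree condition.

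\begin{lemma}\label{lm:long}
For $0<\eta\le\gamma<1/4$ there are $\epsilon>0$ and a positive integer $C$ with the following property. Let $R\subseteq V$ with $|R|\le\gamma n$, let $F$ be a $k$-graph on $R$ with at least $\eta n^k$ edges, and let $p$ satisfy~\eqref{eq:p}. Then, with probability $1-e^{-\Omega(n)}$, there is an $\ell$-cycle on at least $(1-2\gamma)n$ vertices in $F\cup G$.
\end{lemma}

\begin{proof}
Fix a multiple $b$ of $d$ with $b\ge4k/\eta$, and take $\epsilon$ and $C$ from Lemma~\ref{lm:gnp} with $\theta=(\eta/3)^b$. Let $F'\subseteq F$ be given by Lemma~\ref{lm:shave}(1). Call a sequence of $k-1$ distinct vertices \emph{good} if it is contained in an edge of $F'$. Call a triple $(S,T,D)$ \emph{admissible} if $S$ and $T$ are good and $D\subseteq V$ satisfies
\[
|D|\le(1-2\gamma)n\quad\text{and}\quad|D\cap R|\le\eta n/2.
\]
A \emph{bridge} for such a triple is a sequence $XYZ$ of $b$ distinct vertices of $V\setminus D$ such that
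\begin{itemize}
\item $X$ and $Z$ have $k-1$ terms each, and $SX$ and $ZT$ are tight walks in $F'$;
\item $Y$ avoids $R$.
\end{itemize}
In particular, $X$ and $Z$ are good.

Every admissible triple has at least $(\eta n/3)^b$ bridges. To see this, choose the terms of $X$ from left to right and those of $Z$ from right to left. Each time, at least $\eta n$ vertices of $R$ extend the tight walk, and at most $\eta n/2+b$ of them lie in $D$ or have been chosen already. Then choose the terms of $Y$ from $V\setminus(R\cup D)$, which has at least $\gamma n\ge\eta n$ vertices.

There are at most $n^{2k}2^n$ admissible triples. By Lemma~\ref{lm:gnp}, with probability at least $1-n^{2k}2^ne^{-n}$ each of them has a bridge whose aligned windows are all in $G$. Assume that this holds, and let $t=\lceil(1-2\gamma)n/b\rceil$. We choose such bridges $Q_i=X_iY_iZ_i$ for $i=1,\dots,t$ in turn. For $Q_1$ we use any admissible triple. For $i\ge2$ we use $(Z_{i-1},X_1,D_i)$, where $D_i$ is the vertex set of $Q_1\cdots Q_{i-1}$. This triple is admissible because
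\[
|D_i|=(i-1)b\le(1-2\gamma)n\quad\text{and}\quad|D_i\cap R|=(i-1)(2k-2)\le 2kn/b\le\eta n/2.
\]

The sequence $Q_1\cdots Q_t$ consists of $tb\ge(1-2\gamma)n$ distinct vertices. Consider one of its aligned cyclic windows. If it lies inside some $Q_i$, then it is aligned in $Q_i$, as $d\mid b$, and so it is an edge of $G$. Otherwise it lies inside one of the tight walks $Z_1X_2,\dots,Z_{t-1}X_t,Z_tX_1$, and so it is an edge of $F$. Thus $Q_1\cdots Q_t$ spans an $\ell$-cycle in $F\cup G$.
\end{proof}

We turn to the second step. Let $H$ be a $k$-graph on $V$, let $W=w_1\cdots w_d$ be a sequence of distinct vertices, and put $s:=(d+1)(2k-2)+d$. Any sequence $I\in V^s$ can be written uniquely as
\[
I=A_0B_0\ \ A_1z_1B_1\ \cdots\ A_dz_dB_d,
\]
where the $A_i$ and $B_i$ have $k-1$ terms each and the $z_i$ are single vertices. Putting $w_i$ in the place of $z_i$, and moving the released vertices between $A_0$ and $B_0$, gives
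\[
I^W:=A_0z_1\cdots z_dB_0\ \ A_1w_1B_1\ \cdots\ A_dw_dB_d.
\]
We call $I$ a \emph{$W$-absorber} if the $d+1$ sequences
\begin{equation}\label{eq:walks}
A_0z_1\cdots z_dB_0,\quad A_1w_1B_1,\quad\dots,\quad A_dw_dB_d
\end{equation}
are tight walks in $H$. Note that $I$ itself is not required to be a path in $H$.

\begin{prop}\label{prop:abs}
Let $H$ and $W$ be as above.
\begin{enumerate}
\item Suppose that $Q$ avoids $W$ and spans an $\ell$-cycle in a $k$-graph $\Gamma\supseteq H$. If a segment $I$ of $Q$ is a $W$-absorber, then the sequence obtained by replacing $I$ with $I^W$ also spans an $\ell$-cycle in $\Gamma$.
\item If $\delta_1(H)\ge\alpha n^{k-1}$, then the number of $W$-absorbers is at least $(\alpha n/k)^s$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The new sequence lists every vertex of $Q$ and of $W$ once. Take one of its aligned cyclic windows. If it contains some $z_i$ or $w_i$, then it lies inside one of the walks~\eqref{eq:walks}, so it is an edge of $H$. Otherwise it is also a cyclic window of $Q$, and its first vertex has moved by $0$ or $d$ places. It is then aligned in $Q$, so it is an edge of $\Gamma$.

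(2) We apply Lemma~\ref{lm:shave}(2) with $\eta=\alpha/k$. Since $H$ has at least $\alpha n^k/k$ edges, there are at least $(\alpha n/k)^{2k-2+d}$ choices for $A_0z_1\cdots z_dB_0$. For $1\le i\le d$, the sequence $A_iw_iB_i$ is a tight walk in $H$ whenever $A_iB_i$ is a tight walk in the $(k-1)$-graph $\{e\setminus\{w_i\}:w_i\in e\in E(H)\}$. This $(k-1)$-graph has at least $\alpha n^{k-1}$ edges, so there are at least $(\alpha n/k)^{2k-2}$ choices for $A_iB_i$. These $d+1$ choices fill disjoint sets of positions of $I$, so the bounds multiply.
\end{proof}

Our absorbing lemma says that $H$ completes almost every relabelling of an almost spanning cycle.

\begin{lemma}\label{lm:abs}
For every $\alpha>0$ there is $0<\gamma<1/4$ with the following property. Let $d\mid n$, let $H$ be a $k$-graph on $V$ with $\delta_1(H)\ge\alpha n^{k-1}$, and let $R\subseteq V$ with $|R|\le\gamma n$. Let $K$ be any $\ell$-cycle on at least $(1-2\gamma)n$ vertices of $V$. If $\pi$ is chosen uniformly among the permutations of $V$ that fix every vertex of $R$, then $H\cup\pi(K)$ is $\ell$-Hamiltonian with probability at least $1-n^de^{-\gamma n/2}$.
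\end{lemma}

\begin{proof}
Set
\[
\rho=(\alpha/k)^s,\qquad\beta=\rho/(5s^2),\qquad\gamma=\rho\beta/8,\qquad m=\lceil\beta n\rceil.
\]
Let $Q$ be a sequence whose aligned cyclic windows are the edges of $K$. It contains at least $n/(2s)$ disjoint segments with $s$ terms each, and at most $\gamma n$ of these meet $R$. As $\beta+\gamma<1/(2s)$, we can fix $m$ of them, $I_1,\dots,I_m$, that avoid $R$.

Fix a sequence $W$ of $d$ distinct vertices and reveal $\pi(I_1),\dots,\pi(I_m)$ in order. Given the earlier images, $\pi(I_j)$ is uniform among the sequences of $s$ distinct vertices outside $D$, where $D$ consists of $R$ and the vertices of the earlier images. Since $|D|\le\gamma n+s\beta n\le2s\beta n$, the number of sequences in $V^s$ that meet $D$ or repeat a vertex is at most
\[
s|D|n^{s-1}+s^2n^{s-1}\le\rho n^s/2.
\]
By Proposition~\ref{prop:abs}(2), the conditional probability that $\pi(I_j)$ is a $W$-absorber is therefore at least $\rho/2$. So the number of $W$-absorbers among $\pi(I_1),\dots,\pi(I_m)$ stochastically dominates a binomial variable $\xi$ with mean $\lambda=\rho m/2\ge4\gamma n$. Chernoff's inequality~\cite[Theorem~2.1]{JLR} gives $\mathbb P(\xi\le\lambda/2)\le e^{-\lambda/8}\le e^{-\gamma n/2}$. Hence, with probability at least $1-n^de^{-\gamma n/2}$, every $W$ has at least $2\gamma n$ absorbers among these segments of $\pi(Q)$.

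Suppose that this happens. The number of vertices outside $\pi(Q)$ is a multiple of $d$ and is at most $2\gamma n$. Split these vertices into sequences $W$ of $d$ terms, and greedily assign to each $W$ its own $W$-absorber $\pi(I_j)$. These segments are disjoint, so we can apply Proposition~\ref{prop:abs}(1), with $\Gamma=H\cup\pi(K)$, to one after another. The result is an $\ell$-cycle through all of $V$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Take $\gamma$ from Lemma~\ref{lm:abs}, put $\eta=\alpha\gamma^k/(2k)$, and take $\epsilon$ and $C$ from Lemma~\ref{lm:long}. Let $H$ and $p$ be as in the theorem, with $V=V(H)$.

\medskip
\noindent\textit{Step 1. Find an almost spanning cycle.}
The $k$-graph $H$ has at least $\alpha n^k/k$ edges, and a uniformly random set of $\lfloor\gamma n\rfloor$ vertices contains each of them with probability $(1-o(1))\gamma^k$. So we can fix a set $R$, depending only on $H$, such that $|R|\le\gamma n$ and $H[R]$ has at least $\eta n^k$ edges. By Lemma~\ref{lm:long}, with probability $1-e^{-\Omega(n)}$ there is an $\ell$-cycle $K\subseteq H[R]\cup G$ on at least $(1-2\gamma)n$ vertices. Fix one such $K$ for each $G$ that admits one.

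\medskip
\noindent\textit{Step 2. Relabel and absorb.}
Independently of $G$, choose a uniformly random permutation $\pi$ of $V$ that fixes every vertex of $R$. Conditioning on $G$ and applying Lemma~\ref{lm:abs}, we see that with probability $1-e^{-\Omega(n)}$ the cycle $K$ exists and $H\cup\pi(K)$ is $\ell$-Hamiltonian. Since $\pi$ fixes every edge of $H[R]$, we have
\[
H\cup\pi(K)\subseteq H\cup\pi(G).
\]
Thus $H\cup\pi(G)$ is $\ell$-Hamiltonian with probability $1-e^{-\Omega(n)}$. But $\pi(G)$ has the same distribution as $G$, so the same is true of $H\cup G$. \qed

\end{document}
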